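\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eu}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\PGL}{\mathbb{P}GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}

\begin{document}

\title{Dense $\PGL$ orbits in tree varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a non-recursive numerical criterion for a tree variety to have a dense $\PGL(n)$ orbit. It applies to every tree, and in particular to $F(k_1,\dots,k_r;n)^m$ for all $r$ and $m$. For the two-step products $F(k_1,k_2;n)^m$, we reduce the criterion to an explicit infinite family of quadratic inequalities. We also show that, for $m\geq 3$, finitely many polynomial conditions suffice only for Grassmannians and for triples of two-step flag varieties.
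\end{abstract}
\maketitle

\section{Introduction}

In this paper, we determine which tree varieties have a dense $\PGL(n)$ orbit.

Popov \cite{Popov,Popov2} found the powers $(G/P)^m$ with a dense orbit for maximal parabolic subgroups $P$, and Devyatov \cite{Devyatov} treated the other parabolic subgroups outside type $A$. Products of Grassmannians were studied in \cite{CHZ}. Coskun, Eken and Yun \cite{CEY} introduced tree varieties, asked which of them have a dense orbit, and proved that $F(k_1,k_2;n)^3$ has one exactly when $k_1+k_2\neq n$. Coskun and G\"und\"uz \cite{CG} asked the same question for $F(k_1,\dots,k_r;n)^m$. They settled several families, among them the case $k_i=i$, the case of consecutive $k_i$ with $m=3$, and the two-step case with $n\geq (m-1)k_2$.

It is known that such questions can be rephrased in terms of Kac's canonical decomposition for quivers \cite{Popov2,Ressayre}. Any one example can therefore be decided by the recursive algorithms of Schofield \cite{Schofield} or Derksen and Weyman \cite{DW}. Our aim is a description of the whole answer that requires no knowledge of Schur roots or of general subrepresentations. The ground field is algebraically closed, of any characteristic.

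\subsection{Tree varieties and roots}
Let $T$ be a tree with vertex set $V$ whose edges $(s,t)$ all point towards one vertex, the \emph{top}. A \emph{labeling} is a vector $\phi\in\NN^V$ with $\phi(s)\leq\phi(t)$ for every edge. Unlike \cite{CEY}, we allow equal labels and zero labels. Let $n$ be the label of the top. The \emph{tree variety} $F(T,\phi)$ consists of the families of subspaces $U_v$ of a fixed $n$-dimensional space with $\dim U_v=\phi(v)$ and $U_s\subset U_t$ for every edge. We call it, or $\phi$, \emph{dense} if it has a dense $\PGL(n)$ orbit, and \emph{sparse} otherwise.

For $\alpha,\beta\in\ZZ^V$, put
\[
\eu{\alpha}{\beta}=\sum_{v}\alpha(v)\beta(v)-\sum_{(s,t)}\alpha(s)\beta(t),\qquad
(\alpha,\beta)=\eu\alpha\beta+\eu\beta\alpha,
\]
and $q(\alpha)=\eu\alpha\alpha$. Then $q(\phi)=n^2-\dim F(T,\phi)$. Thus a nonzero labeling with $q(\phi)\leq0$ is sparse for dimension reasons.

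The reflection $s_v$ replaces $\alpha(v)$ by the sum of the neighboring entries minus $\alpha(v)$. A \emph{real root} is a vector obtained from a coordinate vector by reflections. Roots are taken in $\NN^V$ unless we say otherwise. We compare vectors entrywise, and $\alpha<\beta$ means $\alpha\leq\beta$ and $\alpha\neq\beta$.

\begin{definition}
A real root $\beta$ is \emph{active} for $\alpha$ if $\eu\alpha\beta>0$ and $\eu\beta\alpha>0$. It is \emph{attached} to $\gamma$ if $\eu\gamma\beta\geq0$, $\eu\beta\gamma\geq0$, and no real root $\beta'<\beta$ is active for $\gamma+\beta$.
\end{definition}

\subsection{Results}
Our first theorem says that every sparse tree variety is obtained from one that fails the dimension count by adding attached roots.

\begin{theorem}\label{thm-tree}
The tree variety $F(T,\phi)$ is sparse if and only if
\[
\phi=\gamma+\beta_1+\dots+\beta_s\qquad(s\geq0),
\]
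where $\gamma>0$, $q(\gamma)\leq0$, and each $\beta_i$ is a real root attached to $\gamma$.
\end{theorem}

The $\beta_i$ may repeat, and there is no condition relating them to one another. Only roots below $\phi$ are involved.

\begin{example}
For the tree with four leaves joined to the top, $(0,0,1,1;1)$ is attached to $(1,1,1,1;2)$. Adding it $n-2$ times recovers the fact that two points and two hyperplanes in $\mathbb P^{n-1}$ have a modulus.
\end{example}

\subsubsection{Self-products of flag varieties}
Fix $m\geq3$. We record $F(k_1,\dots,k_r;n)^m$ by its \emph{type} $a=(a_0,\dots,a_r)$, where $a_i=k_{i+1}-k_i$, $k_0=0$ and $k_{r+1}=n$. Write $|a|=\sum a_i$. In these coordinates
\[
\eu ab=|a||b|-m\sum_{i<j}a_ib_j .
\]
Write $a\preceq b$ if $a_0+\dots+a_i\leq b_0+\dots+b_i$ for all $i$.

\begin{definition}
An \emph{$m$-root} is a vector in $\NN^{r+1}$ obtained from $(1,0,\dots,0)$ or $(1,m-1,0,\dots,0)$ by permuting entries and applying the move
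\[
b_r\longmapsto (m-2)(b_0+\dots+b_{r-1})-b_r
\]
any number of times. Active $m$-roots are defined as before. An $m$-root $b$ is \emph{attached} to $c$ if $\eu cb\geq0$, $\eu bc\geq0$, and no $m$-root $b'\neq b$ with $b'/q(b')\preceq b/q(b)$ is active for $c+b$.
\end{definition}

\begin{theorem}\label{thm-power}
The product $F(k_1,\dots,k_r;n)^m$ is sparse if and only if
\[
a=c+t_1b_1+\dots+t_sb_s,
\]
where $0\neq c\in\NN^{r+1}$, $q(c)\leq0$, the $t_j$ are positive integers, and the $b_j$ are $m$-roots attached to $c$. One can always take $0\leq s\leq r-1$.
\end{theorem}

For $r=1$ this is Popov's theorem that the dimension count decides density. For $r=2$ and $m=3$, the inequality $q(c)\leq0$ forces $c=(k,k,k)$. Then $\eu cb=-\eu bc=3k(b_0-b_2)$, so a sparse type has $a_0=a_2$. This is the condition $k_1+k_2=n$ of \cite{CEY}.

For all other two-step products, the condition on smaller roots can be removed altogether.

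\begin{theorem}\label{thm-two}
Let $m\geq4$ and $a=(k_1,k_2-k_1,n-k_2)$. The product $F(k_1,k_2;n)^m$ is sparse if and only if either $q(a)\leq0$, or some $m$-root $b$ satisfies
\begin{equation}\label{eq-two}
0<\min\{\eu ab,\eu ba\}<\frac{|a|}{|b|}\,q(b)
\quad\text{and}\quad
q(a)q(b)\leq\eu ab\eu ba .
\end{equation}
\end{theorem}

\begin{example}
The $m$-root $(0,1,0)$ shows that $F(k_1,k_2;n)^m$ is sparse when $n>m\max(a_0,a_2)$ and $a_0^2+a_2^2\leq(m-1)a_0a_2$. The $m$-root $(1,0,m-1)$ gives the obstruction found in \cite{CG} for $n>(m-1)k_2$. The product $F(1,13;19)^4$ has $q(a)=1$ and is detected by neither. It is sparse, because $b=(0,3,1)$ has $q(b)=4$, $\eu ab=12$ and $\eu ba=4$.
\end{example}

One might hope for an answer as short as $k_1+k_2\neq n$. Our last theorem rules this out.

\begin{theorem}\label{thm-poly}
Fix $m\geq3$ and $r\geq1$. The density of $F(k_1,\dots,k_r;n)^m$ can be decided by finitely many polynomial equations and inequalities in $k_1,\dots,k_r,n$ if and only if $r=1$ or $(r,m)=(2,3)$.
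\end{theorem}

Kac \cite{Kac82} proposed describing the canonical decomposition by the signs of the form $\eu{\ }{\ }$, and Le Bruyn \cite{LeBruyn} gave counterexamples to his conjecture. The positivity of both pairings is the evident numerical property of a real summand, and it belongs to the circle of ideas in \cite{Kac82,Schofield}. What we need is a converse: below every active real root, Schur or not, there is a real summand (Proposition \ref{prop-summand}). We prove this using Crawley-Boevey's deformed preprojective algebras. The regions in Theorem \ref{thm-two} resemble those in the pictures of \cite{DW} for quivers with three vertices, except that here all roots may be used.

We have removed the condition on smaller roots only for two-step self-products, and we leave the following question open.

\begin{problem}
Let $\gamma$ be an imaginary root, and let $\beta_i$ be real roots with $\eu\gamma{\beta_i}\geq0$ and $\eu{\beta_i}\gamma\geq0$. If $\gamma+\sum\beta_i$ is a labeling, must it be sparse?
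\end{problem}

\subsection*{Organization of the paper}
In \S\ref{sec-prelim}, we state the results on quivers that we use. We prove Theorem \ref{thm-tree} in \S\ref{sec-tree}, Theorem \ref{thm-power} in \S\ref{sec-power}, Theorem \ref{thm-two} in \S\ref{sec-two}, and Theorem \ref{thm-poly} in \S\ref{sec-poly}.

\section{Preliminaries}\label{sec-prelim}

In this section, we translate density into the language of quivers.

\subsection{The canonical decomposition}
We regard $T$ as a quiver. Representations $A$ and $B$ of dimensions $\alpha$ and $\beta$ satisfy $\eu\alpha\beta=\dim\Hom(A,B)-\dim\Ext(A,B)$. We write $\hom(\alpha,\beta)$ and $\ext(\alpha,\beta)$ for the values of these two dimensions on a general pair. We call $\alpha$ and $\beta$ \emph{compatible} if $\ext(\alpha,\beta)=\ext(\beta,\alpha)=0$. A vector compatible with each of two others is compatible with their sum. A \emph{Schur root} is a vector whose general representation has only scalar endomorphisms.

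\begin{theorem}[\cite{Kac80,Kac82,Schofield,CB96}]\label{thm-kac}
The following hold for a quiver without oriented cycles.
\begin{enumerate}
\item The dimension vectors of indecomposable representations are the positive roots. Real roots have $q=1$. The others, called imaginary, have $q\leq0$ and remain positive under all reflections. The image of a root under reflections has all entries of one sign.
\item Every $\alpha\geq0$ is uniquely a sum $\sum\alpha_j$ of pairwise compatible Schur roots, its \emph{summands}. A general representation is $\bigoplus A_j$, where $A_j$ has dimension $\alpha_j$ and only scalar endomorphisms, and $\Ext(A_i,A_j)=0$ for $i\neq j$.
\item A general representation of dimension $\alpha+\beta$ has a direct summand of dimension $\alpha$ if and only if $\alpha$ and $\beta$ are compatible.
\item If $\alpha$ and $\beta$ are Schur roots and $\ext(\alpha,\beta)=0$, then $\hom(\beta,\alpha)=0$ or $\ext(\beta,\alpha)=0$.
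\item If $\alpha$ is a Schur root, then the dimension $\gamma$ of any proper nonzero subrepresentation of a general representation satisfies $\eu\gamma\alpha>\eu\alpha\gamma$.
\item The summands of $\alpha$ do not depend on the ground field.
\end{enumerate}
\end{theorem}

Parts (4) and (5) are Theorems 4.1 and 6.1 of \cite{Schofield}. We keep the notation $A=\bigoplus A_j$ of part (2).

\begin{lemma}\label{lem-basic}
Let $\alpha\geq0$.
\begin{enumerate}
\item For $i\neq j$, a nonzero map $A_i\to A_j$ is either injective with $\alpha_i$ real, or surjective with $\alpha_j$ real.
\item Every real summand is active for $\alpha$. The imaginary summands are pairwise orthogonal, and their sum $\gamma$ satisfies $q(\gamma)\leq0$.
\item A labeling is dense if and only if all of its summands are real. Its summands are again labelings.
\item A labeling $\gamma+\nu$ is sparse if $\gamma>0$, $q(\gamma)\leq0$, and $\nu\geq0$ is compatible with $\gamma$.
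\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Ext(A_j,A_i)=0$, the map in (1) is injective or surjective by \cite[Lemma 4.1]{HR}. The functor $\Ext$ is right exact. Hence $\Ext(A_j,A_i)$ surjects onto $\Ext(A_i,A_i)$ in the first case and onto $\Ext(A_j,A_j)$ in the second. This proves (1).

If $\alpha_j$ is real, then $\eu\alpha{\alpha_j}=\dim\Hom(A,A_j)>0$, and likewise in the other order. By (1), there are no maps between different imaginary $A_j$. This proves (2).

For a labeling $\phi$, the representations with injective maps form a dense open set that is closed under direct summands. Their isomorphism classes are the orbits in $F(T,\phi)$, and stabilizers in $\mathrm{GL}(n)$ are automorphism groups. So the orbit of $A$ has codimension
\[
\dim\End A-q(\phi)=\dim\Ext(A,A)=\sum_j\bigl(1-q(\alpha_j)\bigr).
\]
This proves (3). In (4), a general representation has a direct summand $G$ of dimension $\gamma$, and $\dim\Ext(G,G)=\dim\End G-q(\gamma)>0$.
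\end{proof}

\subsection{Deformed preprojective algebras}
For $\lambda\in\CC^V$, a module over the deformed preprojective algebra $\Pi^\lambda$ is a complex representation of $T$ together with a reverse map $f^*$ for each edge map $f$, such that $\sum_f[f,f^*]$ acts as $\lambda(v)$ at each vertex $v$. All modules are finite dimensional.

\begin{theorem}\label{thm-cb}
\begin{enumerate}
\item \cite[Theorem 3.3]{CB01} A representation of $T$ extends to a $\Pi^\lambda$-module if and only if the dimension $\gamma$ of each of its direct summands satisfies $\lambda\cdot\gamma=0$.
\item \cite[\S2.2]{CBK} For $\Pi^\lambda$-modules $X$ and $Y$ of dimensions $\alpha$ and $\beta$,
\[
\dim\Hom(X,Y)+\dim\Hom(Y,X)-\dim\Ext^1(X,Y)=(\alpha,\beta).
\]
\end{enumerate}
\end{theorem}

\section{Dense tree varieties}\label{sec-tree}

In this section, we prove Theorem \ref{thm-tree}. The main work is in the following proposition.

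\begin{proposition}\label{prop-key}
Let $\alpha$ be a Schur root and $\beta$ a real root with $(\alpha,\beta)>0$ and $\alpha\not\leq\beta$. Then every complex representation of dimension $\alpha$ has a subrepresentation or a quotient of dimension $\beta$.
\end{proposition}

\begin{proof}
The conclusion is a closed condition, so we may consider a general representation $X$. The roots $\alpha$ and $\beta$ are distinct and $q(\alpha)\leq1=q(\beta)$, so they are not proportional. Let $\Lambda$ be the set of integer points of the plane that they span. Choose $\lambda\in\CC^V$ whose orthogonal in $\ZZ^V$ is exactly $\Lambda$.

In this proof, a module is a $\Pi^\lambda$-module. By Theorem \ref{thm-cb}(1), $X$ extends to a module, and the dimension of every module is a sum of positive roots in $\Lambda$. We will find a submodule or a quotient module of dimension $\beta$.

\smallskip\noindent\textbf{Step 1: The simple roots of the plane.}
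Let $\Psi$ be the set of real roots of either sign in $\Lambda$. It is stable under its own reflections $s_\epsilon(\gamma)=\gamma-(\gamma,\epsilon)\epsilon$. By the theorem of Deodhar and Dyer \cite{Deodhar,Dyer}, it is the real root system generated by a set $\Delta\subset\Psi^+$ of simple roots with pairwise nonpositive products. For $\epsilon\in\Delta$, the reflection $s_\epsilon$ permutes $\Psi^+\setminus\{\epsilon\}$. Among three positive vectors in a plane, one is a nonnegative combination of the other two. Since each element of $\Delta$ has positive square, $|\Delta|\leq2$.

Each $\epsilon\in\Delta$ is the dimension of a simple module. To see this, extend an indecomposable representation of dimension $\epsilon$ to a module. If this module is not simple, then $\epsilon$ is a sum of at least two positive roots in $\Lambda$. One of them, $\gamma<\epsilon$, has $(\gamma,\epsilon)>0$. Then $s_\epsilon\gamma$ is negative. So $\gamma$ is real and lies in $\Psi^+\setminus\{\epsilon\}$, which is a contradiction.

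If $\beta\in\Delta$, then Theorem \ref{thm-cb}(2) gives a nonzero map, in one direction or the other, between $X$ and a simple module of dimension $\beta$. In that case we are done.

So assume that $\Delta=\{\epsilon_1,\epsilon_2\}$ and that both coefficients of $\beta$ are positive. Put $d=-(\epsilon_1,\epsilon_2)\geq1$. If $d=1$, then $q$ is positive definite on $\Lambda$, so $\alpha\in\Psi^+$ and $\alpha\leq\epsilon_1+\epsilon_2=\beta$. This is excluded, so $d\geq2$.

\smallskip\noindent\textbf{Step 2: Slopes.}
Every positive root in $\Lambda$ has the form $u\epsilon_1+v\epsilon_2$ with $u,v\geq0$. For an imaginary root, this follows from $u^2+v^2\leq duv$. Call $v/u\in[0,\infty]$ the \emph{slope} $\mu$ of such a vector.

The set $\Psi^+$ consists of the increasing sequence
\[
\epsilon_1<s_{\epsilon_1}\epsilon_2<s_{\epsilon_1}s_{\epsilon_2}\epsilon_1<\cdots
\]
and the sequence obtained by exchanging the indices. Products are positive within a sequence and negative between the two. Choose the indices so that $\beta$ lies in the first sequence. Slopes increase along that sequence, and they stay below the slopes in the cone $\{q\leq0,\ u,v\geq0\}$.

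Let $\gamma\neq0$ be an element of $\Psi^+$ or an integer point of this cone. We claim that
\begin{equation}\label{eq-slope}
\text{if }(\gamma,\beta)>0,\text{ then }\quad\mu(\gamma)>\mu(\beta)\iff\gamma\not\leq\beta .
\end{equation}
If $\gamma\in\Psi^+$, it belongs to the first sequence and the claim is clear. If $\gamma$ is in the cone, then so is $s_\beta\gamma$. Hence $\gamma>\beta$, and both sides hold.

In particular, $\mu(\alpha)>\mu(\beta)$. Since both $\alpha$ and $\beta$ pair positively with $\beta$, we obtain
\begin{equation}\label{eq-sector}
\mu(\beta)\leq\mu(\gamma)\leq\mu(\alpha)\ \Longrightarrow\ (\gamma,\beta)>0 .
\end{equation}

\smallskip\noindent\textbf{Step 3: Two modules of dimension $\beta$.}
Let $E_1$ and $E_2$ be simple modules of dimensions $\epsilon_1$ and $\epsilon_2$. By Theorem \ref{thm-cb}(2), $\Ext^1(E_1,E_2)$ and $\Ext^1(E_2,E_1)$ have dimension $d$. Hence $d$ linear maps $U_1\to U_2$ define an extension
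\[
0\to U_2\otimes E_2\to B\to U_1\otimes E_1\to0 .
\]
A submodule of $B$ determines subspaces $U_1'\subset U_1$ and $U_2'\subset U_2$ such that the $d$ maps send $U_1'$ into $U_2'$. So the dimensions of submodules and quotients of $B$ are those of subrepresentations and quotients of the given representation of the $d$-Kronecker quiver.

The real roots of that quiver are Schur roots. Let $B$ come from its general representation of dimension $\beta$. By Theorem \ref{thm-kac}(5), proper nonzero subrepresentations have slope greater than $\mu(\beta)$, and proper nonzero quotients have slope less than $\mu(\beta)$. Apply \eqref{eq-slope} to the indecomposable summands of a proper subrepresentation. It follows that the dimension $\gamma$ of every proper submodule of $B$ satisfies $(\gamma,\beta)\leq0$.

Reversing the arrows gives a second module $B'$ of dimension $\beta$. Its nonzero submodules have slope at most $\mu(\beta)$, and its nonzero quotients have slope at least $\mu(\beta)$. Every proper quotient of $B'$ satisfies $(\gamma,\beta)\leq0$.

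\smallskip\noindent\textbf{Step 4: Conclusion.}
The linear function $\theta(\gamma)=\eu\gamma\alpha-\eu\alpha\gamma$ vanishes at $\alpha$. By Theorem \ref{thm-kac}(5), it is positive on proper nonzero submodules of $X$.

Suppose that $\theta(\beta)\leq0$. Then nonzero submodules of $X$ have slope at least $\mu(\alpha)$, and nonzero quotients have slope at most $\mu(\alpha)$. (If $\theta(\beta)=0$, then $X$ is simple.) Comparing slopes gives $\Hom(B,X)=0$. By Theorem \ref{thm-cb}(2), there is a nonzero map $X\to B$. Its image has slope between $\mu(\beta)$ and $\mu(\alpha)$. By \eqref{eq-sector} and Step 3, the image is all of $B$.

Suppose that $\theta(\beta)>0$. Then nonzero submodules of $X$ have slope at most $\mu(\alpha)$, and nonzero quotients have slope at least $\mu(\alpha)$. Now $\Hom(X,B')=0$, so there is a nonzero map $B'\to X$. Its image again has slope between $\mu(\beta)$ and $\mu(\alpha)$, so the map is injective.
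\end{proof}

\begin{proposition}\label{prop-summand}
If a real root $\beta$ is active for $\alpha\geq0$, then $\alpha$ has a real summand $\alpha_k\leq\beta$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm-kac}(6), we may work over $\CC$. Some summand satisfies $(\alpha_j,\beta)>0$. If $\alpha_j\leq\beta$, then $s_\beta\alpha_j$ is not positive, so $\alpha_j$ is real and we are done. Otherwise, Proposition \ref{prop-key} applies to $A_j$.

Suppose that $A_j$ has a quotient $B$ of dimension $\beta$. It is a proper quotient, since $\alpha_j\neq\beta$. Because $\eu\beta\alpha>0$, there is a nonzero map $B\to A_k$ for some $k$. The composite $A_j\to B\to A_k$ is nonzero and not injective, so $k\neq j$. By Lemma \ref{lem-basic}(1), it is surjective and $\alpha_k$ is real. Thus $\alpha_k\leq\beta$.

Suppose that $A_j$ has a subrepresentation $B$ of dimension $\beta$. Because $\eu\alpha\beta>0$, there is a nonzero map $A_k\to B$. The composite $A_k\to A_j$ is nonzero and not surjective. Hence it is injective, $\alpha_k$ is real, and $\alpha_k\leq\beta$.
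\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-tree}]
Suppose that $\phi$ is sparse. Let $\gamma$ be the sum of its imaginary summands, and let $\beta_1,\dots,\beta_s$ be its real summands. By Lemma \ref{lem-basic}, $\gamma>0$ and $q(\gamma)\leq0$. Each $\beta_i$ is compatible with $\gamma$, so both pairings are nonnegative. The only real summand of $\gamma+\beta_i$ is $\beta_i$. By Proposition \ref{prop-summand}, no real root $\beta'<\beta_i$ is active for $\gamma+\beta_i$. So $\beta_i$ is attached to $\gamma$.

Conversely, let $\beta$ be attached to $\gamma$. Then $\beta$ is active for $\gamma+\beta$, so $\gamma+\beta$ has a real summand $\beta'\leq\beta$. This summand is active, so $\beta'=\beta$. Hence $\beta$ is compatible with $\gamma$. It follows that any sum of attached roots is compatible with $\gamma$, and Lemma \ref{lem-basic}(4) finishes the proof.
\end{proof}

\section{Self-products of flag varieties}\label{sec-power}

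In this section, $T$ consists of $m$ chains of length $r$ joined at the top. The symmetric group $\mathfrak S_m$ permutes the chains. Its orbits on $V$ are the \emph{levels} $1,\dots,r+1$, the last being the top. We identify an invariant vector having entry $k_i$ on level $i$ with its type $a$. The invariant labelings are the types in $\NN^{r+1}$, and the entrywise order becomes $\preceq$.

The indicator vectors of the levels form a basis of the invariant vectors. The Gram matrix of $\eu{\ }{\ }$ in this basis is triangular with positive diagonal. Hence the Gram determinant is positive in every basis.

Let $\sigma_i$ be the product of the reflections at the vertices of level $i$. It commutes with $\mathfrak S_m$. For $i\leq r$ it exchanges $a_{i-1}$ and $a_i$, and $\sigma_{r+1}$ is the move in the definition of an $m$-root. The Coxeter transformation $C=\sigma_{r+1}\cdots\sigma_1$ preserves $\eu{\ }{\ }$ and acts by
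\[
C(a_0,\dots,a_r)=\bigl(a_1,\dots,a_r,\ (m-2)(a_1+\dots+a_r)-a_0\bigr).
\]

\begin{lemma}\label{lem-fold}
\begin{enumerate}
\item Every $m$-root $b$ is the sum of an $\mathfrak S_m$-orbit of $q(b)$ pairwise orthogonal real roots. If $\beta$ is one of them and $a$ is invariant, then $\eu ab=q(b)\eu a\beta$ and $\eu ba=q(b)\eu\beta a$.
\item The orbit of a real summand of an invariant vector $a\geq0$ consists of pairwise orthogonal summands. If $a$ is a labeling, the sum of this orbit is an $m$-root.
\end{enumerate}
\end{lemma}

\begin{proof}
The top has type $(0,\dots,0,1)$. The indicators of the other levels are permutations of $(0,\dots,0,1,-1)$, which $\sigma_{r+1}$ sends to $(0,\dots,0,1,m-1)$. So the $m$-roots are exactly the labelings obtained from the indicator of a level by applying the $\sigma_i$. This gives (1).

For (2), uniqueness shows that $\mathfrak S_m$ permutes the summands. Distinct members of an orbit have the same total dimension. By Lemma \ref{lem-basic}(1), there are no maps between them, so they are orthogonal.

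Now take any orbit of pairwise orthogonal real roots, with sum $b$. Since $q(b)>0$, some $\sigma_i$ decreases $b$. The only real roots that $\sigma_i$ makes negative are the coordinate vectors of level $i$. So either $b$ is the indicator of a level, or $\sigma_i$ gives an orbit of the same kind with a smaller sum. By induction, $b$ is obtained from the indicator of a level. If $a$ is a labeling, then so is $b$, by Lemma \ref{lem-basic}(3).
\end{proof}

Grouping the summands of an invariant vector $a\geq0$, we write
\begin{equation}\label{eq-group}
a=c+t_1b_1+\dots+t_sb_s .
\end{equation}
Here $c$ is the sum of the imaginary summands, and the $b_j$ are the sums of the different orbits of real summands.

\begin{lemma}\label{lem-triangular}
Suppose that $c\neq0$ in \eqref{eq-group}. Then $c,b_1,\dots,b_s$ are linearly independent, and their Gram matrix is triangular in a suitable order. Moreover, $s\leq r-1$.
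\end{lemma}

\begin{proof}
Draw an arrow from one of these vectors to another if their pairing in this order is nonzero. Each arrow is witnessed by a nonzero map between summands. That map is a proper injection or a proper surjection, according to their total dimensions.

Suppose that there is an oriented cycle. If it avoids $c$, then maps of both kinds occur, because the total dimension returns to its initial value. If it passes through $c$, then it leaves $c$ by a surjection and returns by an injection, by Lemma \ref{lem-basic}(1). In both cases, a surjection is followed by an injection at some $b_j$. Using $\mathfrak S_m$, we can choose the two maps so that they meet at the same summand. Their composite is nonzero and neither injective nor surjective, which is impossible.

So the Gram matrix is triangular in some order, with diagonal entries $q(b_j)>0$ and $q(c)\leq0$. Given a linear relation, pair it with the $b_j$, working inwards from both ends of this order. The coefficients of the $b_j$ vanish one after another, and then so does that of $c$. Thus the vectors are independent. Their Gram determinant is not positive, so they do not form a basis. Hence $s+1\leq r$.
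\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-power}]
If $a$ is sparse, use \eqref{eq-group}. Then $c\neq0$, $q(c)\leq0$ and $s\leq r-1$, and $c$ pairs nonnegatively with each $b_j$ in both orders. Suppose that an $m$-root $b'$ is active for $c+b_j$. By Lemma \ref{lem-fold}(1) and Proposition \ref{prop-summand}, a member of the orbit of $b'$ lies above a member of the orbit of $b_j$. Averaging over $\mathfrak S_m$ gives $b_j/q(b_j)\preceq b'/q(b')$, with equality only if $b'=b_j$. So $b_j$ is attached to $c$.

Conversely, let $b$ be attached to $c$. A member $\beta$ of its orbit is active for $c+b$, so $c+b$ has a real summand $\beta'\leq\beta$. The sum $b'$ of the orbit of $\beta'$ is an active $m$-root with $b'/q(b')\preceq b/q(b)$. Hence $b'=b$. Thus $b$ is a sum of summands of $c+b$, and so it is compatible with $c$. Lemma \ref{lem-basic}(4) now applies.
\end{proof}

\begin{example}
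Let $m=r=3$, $c=(4,5,1,2)$ and $b=(0,1,0,0)$. Then $q(c)=-3$, $\eu cb=0$ and $\eu bc=3$. For $b'=(0,b_1',b_2',b_3')$, we have $\eu{c+b}{b'}=b_1'-17b_2'-20b_3'$. This is negative for every $3$-root $b'\neq b$ with $b'/q(b')\preceq b$, because such a root has $b'_0=0$ and $|b'|\leq3$. So $b$ is attached to $c$, and $F(4,n-3,n-2;n)^3$ is sparse for all $n\geq12$. The dimension count detects only $n=12$ in this range.
\end{example}

\section{Two-step flag varieties}\label{sec-two}

In this section, $r=2$ and $m\geq4$. Since
\[
q(u)=\frac m2\sum u_i^2-\frac{m-2}2|u|^2,
\]
the form $q$ is positive definite on the plane $|u|=0$. The set $\{q\leq0\}$ in $\RR^3$ is the union of two opposite convex cones. Let $\cL$ be the one on which $|u|\geq0$. For a vector $b$ with $q(b)>0$, put
\[
H(b)=\{c+tb:\ 0\neq c\in\cL,\ \eu cb\geq0,\ \eu bc\geq0,\ t\geq0\}.
\]
We write $D(a,b)=q(a)q(b)-\eu ab\eu ba$. This Gram determinant does not change when a multiple of $b$ is added to $a$.

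We first show that $H(e)$ contains only sparse types when $e$ is a dense $m$-root. We then show that the regions of the other $m$-roots contribute nothing further.

\begin{lemma}\label{lem-exceptional}
If $e$ is a dense $m$-root, then every $a\in H(e)\cap\NN^3$ is sparse.
\end{lemma}

\begin{proof}
Write $e=\sum t_jb_j$ as in \eqref{eq-group}. Then $q(e)=\sum t_j\eu e{b_j}$. Each $\eu e{b_j}$ is a positive multiple of $q(e)$, by Lemmas \ref{lem-basic}(2) and \ref{lem-fold}(1). So the summands of $e$ form a single orbit $e_1,\dots,e_p$, each occurring once. Let $E$ be the general representation of dimension $e$.

Write $a=c+te$ as in the definition of $H(e)$. We may subtract multiples of $e$ from $c$ until one of $\eu ce$ and $\eu ec$ vanishes. Along the way $q(c)$ does not increase and $c$ does not pass through $0$, so $c$ stays in $\cL\setminus\{0\}$. Now $t$ is an integer, by Lemma \ref{lem-fold}(1). We treat the case $\eu ce=0\leq\eu ec$; the other case is dual.

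The representations $G$ with $\Hom(G,E)=\Ext(G,E)=0$ form a category equivalent to that of the representations of a quiver without oriented cycles. The dimensions of its simple objects form a basis of the lattice $\{\gamma:\eu\gamma{e_i}=0\text{ for all }i\}$ \cite{GL,Schofield91}. The group $\mathfrak S_m$ permutes this basis.

The invariant part of this lattice spans the plane $P=\{u\in\RR^3:\eu ue=0\}$. So there are two orbits of simple objects, with sums $u_1$ and $u_2$. An arrow within an orbit would produce an oriented cycle. Hence $q(u_1)>0$ and $q(u_2)>0$, while $(u_1,u_2)\leq0$. Since $q(c)\leq0$ and $|c|>0$, both coefficients of $c$ in the basis $u_1,u_2$ are positive. Thus some representation of dimension $c$ lies in the category, and so does the general one.

The vector $c$ has an imaginary summand, since $q(c)\leq0$. If it also had a real summand, Lemma \ref{lem-triangular} would give a basis of $P$ with nonpositive Gram determinant. Adjoining $e$ would give such a basis of $\RR^3$, which is impossible. So all summands of $c$ are imaginary, and $q\leq0$ on their span. But $q$ is positive definite on the hyperplane of $\RR^V$ where the top entry vanishes. Therefore every summand $\gamma$ is a positive multiple of $c$.

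We now have $\ext(\gamma,e_i)=0$ and $\eu{e_i}\gamma\geq0$. By Theorem \ref{thm-kac}(4), $\ext(e_i,\gamma)=0$. So $c$ is compatible with $te$, and $a$ is sparse by Lemma \ref{lem-basic}(4).
\end{proof}

Let $\rho>1$ satisfy $\rho+\rho^{-1}=m-1$. The vectors
\[
\xi_-=(\rho,1,\rho^{-1}),\qquad \xi_+=(\rho^{-1},1,\rho),\qquad \zeta=(1,-1,1)
\]
are eigenvectors of $C$, with eigenvalues $\rho^{-1}$, $\rho$ and $-1$. Since $C$ preserves the form, the only nonzero pairings among them are
\[
\eu{\xi_+}{\xi_-}=m(\rho+1)(1-\rho^{-2}),\quad
\eu{\xi_-}{\xi_+}=-\rho\eu{\xi_+}{\xi_-},\quad
q(\zeta)=m+1 .
\]
Let $x,y,z$ be the coordinates with respect to suitable positive multiples of $\xi_-,\xi_+,\zeta$. Then
\[
\eu u{u'}=zz'-\rho xy'+yx',\qquad q(u)=z^2-(\rho-1)xy,
\]
and $\cL=\{q\leq0,\ x\geq0,\ y\geq0\}$.

Let $\cR=\{q>0,\ x>0,\ y>0\}$, and note that $z\neq0$ on $\cR$. Put $\kappa=\sqrt{1-\rho^{-1}}$. For $u\in\cR$, let $w_1<w_2$ be the positive numbers with
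\[
xw_1^2+\kappa|z|w_1=y,\qquad xw_2^2-\kappa|z|w_2=y,
\]
and let $I(u)$ be the interval $[w_1,w_2]$. It depends only on the ray of $u$.

\begin{lemma}\label{lem-interval}
Let $b\in\cR$ and $q(a)>0$. Then $a\in H(b)$ if and only if $a\in\cR$, $z(a)z(b)>0$ and $I(a)\subsetneq I(b)$.
\end{lemma}

\begin{proof}
Suppose that $a=c+tb\in H(b)$. Then $t>0$. The function $q(c+sb)$ is increasing for $s\geq0$, so $c+sb\in\cR$ for all $s\geq t$. Thus $a\in\cR$ and $z(a)z(b)>0$.

For both implications, we may therefore rescale, and change the sign of $z$, so that $b=(x,y,1)$ and $a=b+d\in\cR$ with $d=(d_1,d_2,0)$. Let $I(b)=[w_1,w_2]$. Substituting $w_1$ and $w_2$ into the equations that define $I(a)$ shows that $I(a)\subsetneq I(b)$ is equivalent to
\begin{equation}\label{eq-wedge}
d_1>0\quad\text{and}\quad w_1^2d_1\leq d_2\leq w_2^2d_1 .
\end{equation}
A direct computation gives
\[
D(a,b)=\rho(xd_2-yd_1)^2-(\rho-1)d_1d_2 .
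\]
So for $d\neq0$, we have $D(a,b)\leq0$ exactly when $d_1d_2>0$ and $w=\sqrt{d_2/d_1}$ satisfies $|xw^2-y|\leq\kappa w$. This says that $d$ or $-d$ satisfies \eqref{eq-wedge}.

Let $a=c+tb\in H(b)$. Then $d\neq0$ and $D(a,b)=D(c,b)\leq0$. Suppose that $d_1$ and $d_2$ are negative. Since $c=(1-t)b+d$ lies in $\cL$, we have $t<1$. The first two coordinates of $c/(1-t)$ are then nonnegative and smaller than $x$ and $y$, and the third is $1$. This gives $q(c)>0$, a contradiction. So \eqref{eq-wedge} holds.

Conversely, assume \eqref{eq-wedge}. The function $q(b+sd)$ decreases to $-\infty$ for $s\geq0$, and it is positive at $s=1$. So it vanishes at a point $c=b+s_0d\in\cL$ with $s_0>1$, and $a$ is a positive combination of $c$ and $b$. From $D(c,b)\leq0$ we get $\eu cb\eu bc\geq0$. Also $(c,b)\geq0$, because $q(c+sb)>0$ for all $s>0$. Both pairings are therefore nonnegative, and $a\in H(b)$.
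\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-two}]
Suppose that $a\in\NN^3$ is sparse and $q(a)>0$. By Lemma \ref{lem-triangular}, the decomposition \eqref{eq-group} reads $a=c+tb$ with $t>0$, where $b$ is a dense $m$-root. One of $\eu cb$ and $\eu bc$ is zero and the other is nonnegative. Hence $\min\{\eu ab,\eu ba\}=tq(b)$, $|a|>t|b|$ and $D(a,b)=q(c)q(b)\leq0$. This is \eqref{eq-two}. Note also that $a\in H(b)$.

For the converse, we may assume that $q(a)>0$ and that an $m$-root $b$ satisfies \eqref{eq-two}. Put $t=\min\{\eu ab,\eu ba\}/q(b)$ and $c=a-tb$. Then $|c|>0$, the smaller of $\eu cb$ and $\eu bc$ is zero, and $q(c)q(b)=D(a,b)\leq0$. So $a\in H(b)$. If $b$ is dense, we conclude by Lemma \ref{lem-exceptional}.

Suppose that $b$ is sparse. By the first paragraph, $b\in H(e)$ for a dense $m$-root $e$ that is active for $b$. We claim that $e\in\cR$.

We use standard facts on preprojective and preinjective representations \cite[Chapter VIII]{ARS}. Let $B_1,\dots,B_p$ be the indecomposable representations whose dimensions form the orbit of $b$. Suppose that the indecomposable summands of the general representation $E$ of dimension $e$ are preprojective. Since $\eu be>0$, the $B_i$ have nonzero maps to $E$, so they are preprojective as well.

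A nonzero map between two different $B_i$ would give an oriented cycle of such maps, by applying one element of $\mathfrak S_m$ repeatedly. There are no such cycles among preprojective representations. The dimensions of the $B_i$ are orthogonal, so there are no extensions between them either. Thus $\bigoplus B_i$ has no self-extensions and $b$ is dense, a contradiction. In the same way, $\eu eb>0$ shows that the summands of $E$ are not preinjective.

So $E$ is regular, and $C^ke$ is the dimension of a representation for every $k\in\ZZ$. Now $|C^ke|\geq0$ is a combination, with fixed positive coefficients, of $\rho^{-k}x(e)$, $\rho^ky(e)$ and $(-1)^kz(e)$. Letting $k\to\pm\infty$ gives $x(e)\geq0$ and $y(e)\geq0$. If one of them were zero, the same limit would give $z(e)=0$ and so $q(e)=0$. This proves the claim.

By Lemma \ref{lem-interval}, both $b$ and $a$ lie in $\cR$, the numbers $z(a)$, $z(b)$ and $z(e)$ have the same sign, and $I(a)\subsetneq I(b)\subsetneq I(e)$. By the same lemma, $a\in H(e)$. So $a$ is sparse by Lemma \ref{lem-exceptional}.
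\end{proof}

\section{Polynomial criteria}\label{sec-poly}

In this section, we prove Theorem \ref{thm-poly}. We use the castling principle \cite[\S2]{Kac80}. Suppose that $v$ is a sink or a source of a quiver, and that $\alpha$ and $s_v\alpha$ are nonnegative. Then replacing $\alpha$ by $s_v\alpha$ and reversing the arrows at $v$ does not affect the existence of a dense orbit. Part (2) of the next lemma is also proved in \cite[\S3.2]{CG}.

\begin{lemma}\label{lem-castle}
Let $r\geq2$, and let $a$ have positive entries.
\begin{enumerate}
\item If $Ca$ has positive entries, then $a$ is dense if and only if $Ca$ is dense.
\item Let $d=a_r-(m-2)(a_0+\dots+a_{r-1})$. If $0\leq d<a_0$, then $a$ is dense if and only if $(a_0-d,a_1,\dots,a_{r-1})$ is dense.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), castle at the levels $1,\dots,r+1$ in turn. For (2), castle at the levels $r+1,\dots,2$ in turn. Level $i\geq2$ then carries the label $k_{i-1}-d$, and the edges among these levels have their original direction. Each vertex of level $1$ is now a sink, whose label $k_1$ is at least that of its neighbor. The injective maps into it form a single dense orbit under its own general linear group, so it can be deleted.
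\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-poly}]
For $r=1$ the criterion is $q(a)>0$. For $(r,m)=(2,3)$ it is $k_1+k_2\neq n$ \cite{CEY}. By Lemma \ref{lem-castle}(2) with $d=0$, a polynomial criterion for $r$ yields one for $r-1$. It remains to exclude the case $r=2$, $m\geq4$ and the case $r=m=3$.

Multiplying a type by a positive integer preserves density, since a direct sum of copies of a representation without self-extensions has none. It also preserves sparsity, by Lemma \ref{lem-basic}(4). So we may speak of dense and sparse rational vectors with positive entries. Let $Z$ be the set of points of $\RR^{r+1}$ that are limits both of dense and of sparse rational vectors.

Suppose that a semialgebraic set $S$ describes the dense types. The set $S_\infty=\{u:tu\in S\text{ for all }t\gg0\}$ is semialgebraic. A line meets $S$ in finitely many intervals, so a positive rational vector lies in $S_\infty$ exactly when it is dense. Thus $Z$ lies in the boundary of $S_\infty$, and hence in the zero set of a nonzero polynomial. We obtain a contradiction by finding open subsets of infinitely many hyperplanes inside $Z$.

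Consider the open set of positive vectors with $0<d<a_0$. Define a linear form $\ell$ as follows.
\begin{itemize}
\item If $r=2$, let $\ell=a_1-\nu(a_0-d)$, where $\nu\geq1$ and $\nu+\nu^{-1}=m-2$.
\item If $r=m=3$, let $\ell=a_2-(a_0-d)$.
\end{itemize}
By Lemma \ref{lem-castle}(2) and the two known criteria, every point of this open set with $\ell=0$ belongs to $Z$.

The map $C$ preserves the condition $0<a_0<\dots<a_r$. For $r=2$, any point of our open set satisfies this condition after one step. For $r=m=3$, the point $(2,3,1,7)$ has $d=1$ and $\ell=0$, and its next two images are $(3,1,7,9)$ and $(1,7,9,14)$. In both cases, some point with $\ell=0$ has a neighborhood all of whose forward images are positive. By Lemma \ref{lem-castle}(1), $Z$ contains a nonempty open subset of $C^k(\ker\ell)$ for every $k\geq0$.

These hyperplanes are distinct provided that $\ell$ is nonzero on two eigenvectors of $C$ whose eigenvalues have different absolute values. The eigenvector with eigenvalue $w$ is $(1,w,\dots,w^r)$, and on it $d=-1/w$.

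For $r=2$, the value of $\ell$ is $w-\nu(1+1/w)$. This is nonzero at $w=-1$ and at $w=\rho^{-1}$. For $r=m=3$, the value is $w^2-1-1/w$. The characteristic polynomial $w^4-w^3-w^2-w+1$ has a root $w_0$ between $3/2$ and $2$, and $1/w_0$ is also a root. The value of $\ell$ is positive at $w_0$ and negative at $1/w_0$. This completes the proof.
\end{proof}

\end{document}
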